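\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\dd}{\hbox{-}}
\newcommand{\step}[2]{\par\medskip\noindent(#1)\ \emph{#2}\par\smallskip}

\title{An elementary proof of an even pair theorem for Berge graphs with no balanced skew-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Chudnovsky, and Tang proved that a non-complete Berge graph has an even pair if it has no odd prism, no antihole of length six or more, and no balanced skew-partition. Their proof rests on the decomposition theorem for Berge trigraphs. We give a direct proof whose only outside ingredient is the Roussel--Rubio lemma.
\end{abstract}

\maketitle

\section{Introduction}

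We consider finite graphs without loops or parallel edges. A \emph{path} always means an induced path, and a \emph{hole} is an induced cycle with at least four vertices. The \emph{length} of either is its number of edges, and it is \emph{even} or \emph{odd} according to its length. \emph{Antipaths} and \emph{antiholes} are the paths and holes of the complement. A graph is \emph{Berge} if all its holes and antiholes are even. By the Strong Perfect Graph Theorem \cite{SPGT}, the Berge graphs are exactly the perfect graphs.

Two nonadjacent vertices form an \emph{even pair} if no odd path joins them. Identifying the two vertices of an even pair preserves both perfection and the chromatic number \cite{FU}. So one can color a graph optimally if repeated identifications of this kind reduce it to a complete graph. Such a graph is called \emph{even-contractile}.

A \emph{prism} consists of disjoint triangles $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ and disjoint paths $R_1,R_2,R_3$, where $R_i$ joins $a_i$ to $b_i$, such that the only edges between different paths are those of the triangles. The three paths are its \emph{rungs}, and their six ends are its \emph{corners}. Any two rungs form a hole, so in a Berge graph the rungs have the same parity; the prism is \emph{odd} if they are odd. A \emph{Grenoble graph} is a Berge graph with no induced odd prism and no antihole of length at least six. Everett and Reed asked for the following.

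\begin{conj}[see \cite{survey}]\label{conj}
Every Grenoble graph is even-contractile.
\end{conj}

As far as we know, this is still open. Maffray and Trotignon \cite{MT} proved it for graphs with no prism. Maffray \cite{Maffray} found an even pair in every non-complete Grenoble graph with no hole of length four; see also Chudnovsky, Maffray, Seymour, and Spirkl \cite{CMSS}. Our subject is the following theorem of Abrishami, Chudnovsky, and Tang. Balanced skew-partitions are defined in Section~\ref{sec:anti}.

\begin{theorem}[\cite{ACT}]\label{thm:main}
Every Grenoble graph with no balanced skew-partition is complete or has an even pair.
\end{theorem}

The proof in \cite{ACT}, the only earlier one we know of, starts from the decomposition theorem for Berge trigraphs \cite{thesis,CTTV}. It finds suitably placed even pairs in five basic classes of trigraphs, and lifts them through $2$-joins. The proof given here uses no trigraphs and no basic classes, and quotes no decomposition theorem. Call a vertex \emph{free} if it has two nonadjacent neighbors, and no two of its neighbors lie in the same triangle of an induced prism. We show that a free vertex exists, and that its neighborhood contains an even pair.

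Several of the ideas are borrowed. The plan of first avoiding the corners of prisms and then looking for an even pair nearby comes from \cite{CMSS}. Hyperprisms come from \cite{SPGT}: Propositions~\ref{prop:attach} and~\ref{prop:major} and Theorem~\ref{thm:cover} are versions, for our class, of arguments in Sections 7 and 10 of that paper. Passing to a smallest strip is an idea of \cite{Maffray}. Section~\ref{sec:even} follows \cite{MT} in its use of a maximal anticonnected set and a shortest outer path, and Chudnovsky and Seymour \cite{CS} have already combined that method with the absence of star cutsets. Two changes keep our proof short. We study the attachments to a prism one vertex at a time, by deleting the neighborhood of two rungs; and a parity count on one hole replaces the partial orders of \cite{MT}.

Section~\ref{sec:anti} collects the tools and shows that the graphs in Theorem~\ref{thm:main} have no skew-partition at all. Section~\ref{sec:prism} finds a free vertex. Section~\ref{sec:even} finds the even pair and completes the proof.

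\section{Anticonnected Sets}\label{sec:anti}

We identify an induced subgraph with its vertex set, and all prisms are induced. The interior of a path $P$ is denoted by $P^*$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. Two sets are \emph{complete} (\emph{anticomplete}) to each other if they are disjoint and all (none) of the possible edges between them are present. A set is \emph{anticonnected} if it is connected in the complement, and its \emph{anticomponents} are its components in the complement.

A vertex is \emph{$T$-complete} if it is adjacent to every vertex of $T$, and a \emph{$T$-edge} is an edge with both ends $T$-complete. Adding to an anticonnected set $T$ a vertex that is not $T$-complete keeps it anticonnected.

Throughout this section $G$ is a Grenoble graph. Thus every antihole of $G$ has length four, and every rung of a prism is even and has a nonempty interior.

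\subsection{Parity}
The one result that we use without proof is the Roussel--Rubio lemma \cite{RR}; short proofs appear in \cite{MT,wonderful}. For general Berge graphs it has two exceptional outcomes. One gives an odd prism and the other an antihole of length at least six, so for Grenoble graphs it takes the following form \cite[Lemma 2.2]{MT}.

\begin{theorem}[\cite{RR,MT}]\label{thm:RR}
Let $T$ be a nonempty anticonnected set, and let $P$ be a path of $G\setminus T$ with $T$-complete ends. Then the number of $T$-edges of $P$ has the same parity as the length of $P$.
\end{theorem}

The next three facts are standard (see \cite{SPGT,MT}).

\begin{prop}\label{prop:hole}
Let $T$ be a nonempty anticonnected set, and let $H$ be a hole of $G\setminus T$ with an odd number of $T$-edges. Then $H$ has exactly two $T$-complete vertices, and they are adjacent.
\end{prop}

\begin{proof}
Otherwise $H$ has at least three $T$-complete vertices. They cut $H$ into paths, and applying Theorem~\ref{thm:RR} to each of these shows that $H$ is odd.
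\end{proof}

\begin{prop}\label{prop:anti}
Let $T,T'$ be nonempty anticonnected sets, complete to each other. Let $p,p'\notin T\cup T'$ be adjacent, and suppose that neither is $T$-complete or $T'$-complete. Then every antipath from $p$ to $p'$ with interior in $T$ has length two. In particular, some vertex of $T$ is nonadjacent to both $p$ and $p'$.
\end{prop}

\begin{proof}
Each of $T,T'$ contains the interior of an antipath from $p$ to $p'$. Two such antipaths, one for each set, form an antihole, and it has length four.
\end{proof}

\begin{prop}\label{prop:link}
Let $P_1,P_2,P_3$ be disjoint paths, let $c_i$ be an end of $P_i$, and suppose that the edges between different paths are exactly $c_1c_2,c_1c_3,c_2c_3$. If a vertex $s$ outside these paths has a neighbor in each of them, then $s$ is adjacent to at least two of $c_1,c_2,c_3$.
\end{prop}

\begin{proof}
For each $i$, take the path from $s$ to $c_i$ in $P_i\cup\{s\}$. Two of these have the same parity. Together they induce an odd cycle, which must be a triangle.
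\end{proof}

In this situation we say that $s$ is \emph{linked} to the triangle $\{c_1,c_2,c_3\}$.

\subsection{Skew-Partitions}
A \emph{skew-partition} is a partition $(A,B)$ of $V(G)$ in which $A$ has at least two components and $B$ has at least two anticomponents. It is \emph{balanced} if every path of length at least two with ends in $B$ and interior in $A$ is even, and so is every antipath of length at least two with ends in $A$ and interior in $B$.

\begin{prop}\label{prop:skew}
If $G$ has a skew-partition, then it has a balanced one.
\end{prop}

\begin{proof}
Choose a skew-partition $(A,B)$ with $B$ maximal. If $w\in A$ has a neighbor in $A$, then $w$ is not complete to any anticomponent of $B$, for otherwise we could move $w$ to $B$.

Suppose that $P$ is an odd path of length at least three with ends in $B$ and interior in $A$. Its ends lie in one anticomponent of $B$; let $T$ be another. The ends of $P$ are $T$-complete and its interior vertices are not, contrary to Theorem~\ref{thm:RR}. Next, consider an antipath of length at least two with ends in $A$ and interior in $B$. Its ends are adjacent, and its interior lies in one anticomponent of $B$. By Proposition~\ref{prop:anti}, applied to this anticomponent and another, it has length two.
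\end{proof}

\section{Decomposing Along a Prism}\label{sec:prism}

From now until Section~\ref{sec:final}, $G$ is a Grenoble graph with no skew-partition. In other words:
\begin{equation}\tag{$*$}\label{star}
\text{if $X\subseteq V(G)$ is not anticonnected, then $G\setminus X$ is connected.}
\end{equation}

\subsection{Neighbors of a Prism}
Let $K$ be a prism, labeled as in the introduction, and let $H$ be the hole $R_1\cup R_2$. A \emph{hat} is a vertex outside $H$ whose set of neighbors in $H$ is $\{a_1,a_2\}$ or $\{b_1,b_2\}$. An anticonnected set $T\neq\emptyset$ is \emph{major} for $K$ if each triangle of $K$ has at least two $T$-complete vertices. A vertex $s$ is \emph{major} if $\{s\}$ is; note that no vertex of $K$ is major.

\begin{prop}\label{prop:attach}
Let $F$ be the component of $G\setminus N[H]$ that contains $R_3^*$. Then every $s\in N(F)$ is a hat or is major for $K$.
\end{prop}

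\begin{proof}
Suppose that $s$ is not a hat. Then $s\notin K$, and $s$ has a neighbor in $H$. Let $L$ be a path from $b_3$ to $s$ with interior in $F$.

Suppose that $s$ has exactly one neighbor $p$ in $H$. By the symmetry between the triangles, we may assume that $p\notin\{b_1,b_2\}$. Then $p$ is linked to $\{b_1,b_2,b_3\}$ by $L$ and two subpaths of $H\setminus\{p\}$. But $p$ has at most one neighbor in this triangle, contrary to Proposition~\ref{prop:link}.

Suppose that $s$ has exactly two neighbors $p,p'$ in $H$, and they are adjacent. We may assume that $a_1,p,p',b_1$ lie on $R_1$ in this order. Since $R_1$ is even, we may also assume by symmetry that its subpath from $p'$ to $b_1$ is odd. Then $H\cup L$ is an odd prism with triangles $\{s,p,p'\}$ and $\{b_1,b_2,b_3\}$, a contradiction.

So $s$ has two nonadjacent neighbors in $H$. Then $s$ is linked to $\{b_1,b_2,b_3\}$ by $L\setminus\{s\}$ and two subpaths of $H$, and similarly to $\{a_1,a_2,a_3\}$. By Proposition~\ref{prop:link}, $s$ is major.
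\end{proof}

\begin{prop}\label{prop:major}
No vertex is major for a prism of $G$.
\end{prop}

\begin{proof}
Otherwise, let $T$ be a maximal set that is major for some prism. Among the prisms for which $T$ is major, choose $K$ with the fewest $T$-complete corners. Some rung, say $R_3$, has both ends $T$-complete. Define $H$ and $F$ as above. We show that every $s\in N(F)\setminus T$ is $T$-complete. This suffices, for then $T\cup N(F)$ is not anticonnected (it contains $a_3$) and separates $F$ from $H$, contrary to \eqref{star}.

Suppose that $s$ is not $T$-complete, so that $T'=T\cup\{s\}$ is anticonnected. Assume first that $s$ is major. Then some $b_i$ is $T'$-complete. If two of $a_1,a_2,a_3$ are not $T'$-complete, then Proposition~\ref{prop:anti}, applied to $T'$ and $\{b_i\}$, gives a vertex of $T'$ nonadjacent to both. This is impossible, since every vertex of $T'$ is major. The same holds for the other triangle. So $T'$ is major, contrary to the maximality of $T$.

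By Proposition~\ref{prop:attach}, $s$ is therefore a hat, say adjacent to $a_1,a_2$. Let $R$ be a path from $s$ to $b_3$ with interior in $F$. The prism $K'$ with rungs $R_1,R_2,R$ has fewer $T$-complete corners than $K$, so $T$ is not major for $K'$. Hence exactly one of $a_1,a_2$ is $T$-complete, say $a_2$. By Proposition~\ref{prop:anti}, applied to $T$ and $\{b_3\}$, some $t\in T$ is nonadjacent to both $a_1$ and $s$. So $t$ is not major for $K'$. Nor is $t$ a hat, since it is adjacent to $a_2$ and not to $a_1$. By Proposition~\ref{prop:attach} applied to $K'$, $t$ has no neighbor in $F$. But then $t\dd a_2\dd s\dd R\dd b_3\dd t$ is an odd hole.
\end{proof}

\begin{prop}\label{prop:local}
Let $R_1,R_2,R_3$ be the rungs of a prism, and let $F\supseteq R_3^*$ be connected and anticomplete to $R_2$. Then $F$ is anticomplete to $R_1$, and every vertex of $N(F)$ with a neighbor in $R_1\cup R_2$ is a hat.
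\end{prop}

\begin{proof}
Let $F_0$ be the component of $G\setminus N[R_1\cup R_2]$ containing $R_3^*$. By the last two propositions, $N(F_0)$ consists of hats. Every hat has a neighbor in $R_2$, so $F\subseteq F_0$, and both assertions follow.
\end{proof}

\subsection{Hyperprisms}
We use a slight variant of the definition in \cite{SPGT}. A \emph{hyperprism} consists of three disjoint sets $S_1,S_2,S_3$, its \emph{strips}, with a partition of each $S_i$ into nonempty sets $A_i,B_i,C_i$, such that:
\begin{itemize}
\item for $i\ne j$, $A_i$ is complete to $A_j$, $B_i$ is complete to $B_j$, and there are no other edges between $S_i$ and $S_j$; and
\item every vertex of $A_i\cup B_i$ has a neighbor in $C_i$, and every component of $C_i$ has a neighbor in $A_i$ and a neighbor in $B_i$.
\end{itemize}
We write $A=A_1\cup A_2\cup A_3$, and define $B,C,S$ likewise. A \emph{rung} of $S_i$ is a path from $A_i$ to $B_i$ with interior in $C_i$. Every vertex of $A\cup B$ is an end of a rung. Three rungs from different strips form a prism, so all rungs are even; in particular $A$ is anticomplete to $B$.

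\begin{theorem}\label{thm:cover}
For every prism with rungs $R_1,R_2,R_3$, there is a hyperprism with $S=V(G)$ in which $R_i$ is a rung of $S_i$ for each $i$.
\end{theorem}

\begin{proof}
Call a hyperprism \emph{admissible} if $R_i$ is a rung of $S_i$ for each $i$. The prism itself is one. Choose an admissible hyperprism with $S$ maximal.

\step{1}{No vertex outside $S$ has a neighbor in $C$.}

Suppose that $s\notin S$ has a neighbor in a component $F$ of $C_3$, say, and let $Q_3$ be a rung with interior in $F$. Let $Q_1,Q_2$ be rungs of $S_1,S_2$. By Proposition~\ref{prop:local}, the neighbors of $s$ in $Q_1\cup Q_2$ are the two ends in $A$, the two ends in $B$, or none. Changing $Q_1$ and $Q_2$ one at a time shows that the outcome is the same for all choices.

Suppose that $s$ has a neighbor in a component $F'$ of $C_1$, and take $Q_1$ with interior in $F'$. If $s$ has no neighbor in $Q_2$, then $F\cup\{s\}\cup F'$ contradicts Proposition~\ref{prop:local}. Otherwise we obtain a new prism by replacing $Q_3$ with a path through $F$ from $s$ to an end of $Q_3$. For this prism, $F'$ contradicts Proposition~\ref{prop:local} with the indices $1$ and $3$ exchanged. So $s$ has no neighbor in $C_1$, and similarly none in $C_2$. Thus the set of neighbors of $s$ in $S_1\cup S_2$ is $A_1\cup A_2$, $B_1\cup B_2$, or empty. Adding $s$ to $A_3$, $B_3$, or $C_3$, respectively, contradicts the maximality of $S$. This proves (1).

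\medskip
Suppose that $G\setminus S$ has a component $W$. Neither $A$ nor $B$ is anticonnected, so by \eqref{star} and (1), $W$ has neighbors in both $B$ and $A$. Let $Y$ be a shortest path in $W$ from a vertex $y$ with a neighbor in $A$ to a vertex $y'$ with a neighbor in $B$ (possibly $y=y'$), and let $\ell$ be its length. Put $\alpha=N(y)\cap A$ and $\beta=N(y')\cap B$. These account for all the edges between $Y$ and $S$. Call an index $i$ \emph{good} if $\alpha$ contains all or none of $A\setminus A_i$, and $\beta$ contains all or none of $B\setminus B_i$.

\step{2}{No admissible hyperprism with these sets $A,B,C$ has a good index.}

Suppose that $i$ is good. Extend $Y$ to a path $Q$ by adding a vertex of $\alpha$ if $\alpha\subseteq A_i$, and a vertex of $\beta$ if $\beta\subseteq B_i$. If $Q$ is a single vertex, that vertex is major, contrary to Proposition~\ref{prop:major}. So $Q$ forms a prism with the two rungs $R_j$, $j\neq i$, and hence $Q^*\neq\emptyset$. Putting the ends of $Q$ in $A_i$ and $B_i$, and $Q^*$ in $C_i$, contradicts the maximality of $S$. This proves (2).

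\step{3}{Let $Q$ be a rung of $S_i$ with ends $a\in A_i$ and $b\in B_i$. Suppose that $a\in\alpha$ or $\alpha\not\subseteq A_i$, and that $b\in\beta$ or $\beta\not\subseteq B_i$. Then the number of ends of $Q$ in $\alpha\cup\beta$ has the parity of $\ell$.}

Join $y$ to $a$ directly if $a\in\alpha$, and through a vertex of $\alpha\setminus A_i$ otherwise. Join $y'$ to $b$ in the same way. With $Y$ and $Q$ this gives a hole $H_Q$. Since $H_Q$ and $Q$ are even, (3) follows.

\step{4}{Each of $\alpha$ and $\beta$ meets at least two strips.}

Suppose that $\alpha\subseteq A_3$, say. Since $3$ is not good, we may assume that $\beta$ meets $B_1$. By (3), applied to a rung of $S_1$ with an end in $\beta$, $\ell$ is odd. Applying (3) to all rungs of $S_2$ now gives $B_2\subseteq\beta$, and then applying it to all rungs of $S_1$ gives $B_1\subseteq\beta$. So $3$ is good after all. This proves (4).

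\medskip
Thus (3) applies to every rung. Call the vertices of $\alpha$ \emph{positive}, and those of $A\setminus\alpha$ \emph{negative}. In $B$, let the positive vertices be those of $\beta$ if $\ell$ is even and those of $B\setminus\beta$ if $\ell$ is odd, and let the others be negative. By (3), the two ends of each rung have the same sign. So all neighbors of a component of $C$ have the same sign, and we give its vertices this sign too. Every edge of $G[S]$ whose ends have opposite signs now lies within $A$ or within $B$. Each sign occurs in at least two strips, since otherwise two strips are entirely of the opposite sign and the third index is good.

\step{5}{$\alpha$ is complete to $A\setminus\alpha$, and $\beta$ is complete to $B\setminus\beta$.}

Suppose that $a'\in\alpha$ and $a\in A\setminus\alpha$ are nonadjacent. They lie in the same set $A_i$. Let $Q$ be a rung with end $a$; by the signs, $a'$ has no neighbor in $Q$. Choose $a''\in A\setminus\alpha$ outside $A_i$. In $H_Q$, replace the two-edge path from $y$ to $a$ by $y\dd a'\dd a''\dd a$. The result is an odd hole, a contradiction. The same argument applies to $\beta$. This proves (5).

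\medskip
Two of $R_1,R_2,R_3$ have the same sign, say $R_1$ and $R_2$. Move all vertices of the opposite sign from $S_1\cup S_2$ to $S_3$, keeping $A,B,C$ fixed. By (5), the result is an admissible hyperprism. Its first two strips are entirely of one sign, so $3$ is good, contrary to (2).
\end{proof}

\subsection{Free Vertices}

\begin{theorem}\label{thm:free}
If $G$ contains a prism, then $G$ has a free vertex.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cover}, there is a hyperprism with $S=V(G)$. Choose one, and number its strips, so that $|S_1|$ is minimum. Let $v$ be an interior vertex of a rung of $S_1$. Then $v$ has two nonadjacent neighbors, and $N[v]\subseteq S_1$. We claim that $v$ is free.

If not, two neighbors of $v$ lie in a triangle of a prism. Theorem~\ref{thm:cover} gives a second hyperprism, with strips $S_i'=A_i'\cup B_i'\cup C_i'$ covering $V(G)$, in which these neighbors lie in two different sets $A_i'$. One of them is not in the same strip as $v$, so $v$ also lies in some $A_i'$, say in $A_1'$. Hence $A_2'\cup A_3'\subseteq N(v)\subseteq S_1$. All three new strips therefore meet $S_1$, and by minimality none is contained in $S_1$. So all three meet the connected set $O=S_2\cup S_3$. Since $O$ avoids $A_2'\cup A_3'$, an edge of $G[O]$ between different new strips has both ends in $B_1'\cup B_2'\cup B_3'$. It follows that $O$ meets every $B_i'$. For each $i$, let $Q_i$ be a rung of $S_i'$ from some $a_i'\in A_i'$ to some $b_i'\in B_i'\cap O$.

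Call the edges between $S_1$ and $O$ \emph{crossing}. Each lies within $A$ or within $B$; call this its \emph{side}. If $pq$ and $p'q'$ are crossing edges on the same side, with $p,p'\in S_1$, then $pq'$ and $p'q$ are also crossing edges. So distinct rungs $Q_i,Q_j$ cannot contain crossing edges on the same side: there are only two edges between these rungs, and $b_i'b_j'$ is not crossing.

Now $Q_2$ and $Q_3$ start in $S_1$ and end in $O$, so they contain crossing edges, one on each side. Hence $Q_1$ contains none, and $a_1'\in O$. The crossing edges $a_2'a_1'$ and $a_3'a_1'$ have the same side. By symmetry, we may assume that it is the side of a crossing edge $pq$ of $Q_2$, where $q\in O$. Then $a_3'$ is adjacent to $q$. But the only neighbor of $a_3'$ in $Q_2$ is $a_2'\in S_1$, a contradiction.
\end{proof}

\section{Even Pairs Around a Free Vertex}\label{sec:even}

This section supplies the second half of the argument.

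\begin{theorem}\label{thm:even}
If $v$ is a free vertex of $G$, then two neighbors of $v$ form an even pair.
\end{theorem}

\subsection{Finding a Prism}
We first adapt Lemmas 2.6 and 2.7 of \cite{MT} to graphs that may contain even prisms.

\begin{prop}\label{prop:cap}
Let $T$ be a nonempty anticonnected set, and let $H$ be a hole of $G\setminus T$ with exactly two $T$-complete vertices $x,y$, which are adjacent. Let $D$ be a connected set, anticomplete to $\{x,y\}$, that contains a $T$-complete vertex and a vertex with a neighbor in $H$. Then $x$ and $y$ lie in a triangle of a prism.
\end{prop}

\begin{proof}
Let $P$ be a shortest path in $D$ from a $T$-complete vertex $b$ to a vertex $w$ with a neighbor in $H$. Then $P$ avoids $T\cup H$, only $b$ is $T$-complete in $P$, and only $w$ has neighbors in $H$. Let $P_x$ be the subpath of $H\setminus\{y\}$ from $x$ to the first neighbor $p$ of $w$. Define $P_y$, from $y$ to $p'$, symmetrically. The paths $P_x\cup P$ and $P_y\cup P$ have $T$-complete ends and no $T$-edges, so both are even. Hence $P_x$ and $P_y$ have the same parity. If $p=p'$ then $H$ is odd, and if $p,p'$ are distinct and nonadjacent then $P_x\cup P_y\cup\{w\}$ is an odd hole. So $pp'$ is an edge.

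The set $\{x,y,b\}$ is anticonnected and complete to $T$. Also $p$ is nonadjacent to $y$, and $p'$ to $x$. By Proposition~\ref{prop:anti}, some $t\in T$ is nonadjacent to both $p$ and $p'$. If $t$ has a neighbor in $P_x\setminus\{x\}$, then $t$ is linked to $\{p,p',w\}$ by $P_x\setminus\{x\}$, $P_y$, and $P$, contrary to Proposition~\ref{prop:link}. Similarly $t$ has no neighbor in $P_y\setminus\{y\}$. So $P_x$, $P_y$, and the path from $t$ to $w$ in $P\cup\{t\}$ form a prism with triangles $\{x,y,t\}$ and $\{p,p',w\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}
Let $T$ be a maximal anticonnected set containing $v$ such that the set $U$ of $T$-complete vertices is not a clique. Since $U\subseteq N(v)$ and $v$ is free, the conclusion of Proposition~\ref{prop:cap} fails whenever $x,y\in U$. Call the vertices outside $T\cup U$ \emph{outer}. The maximality of $T$ gives:

\step{1}{The neighbors in $U$ of an outer vertex form a clique.}

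If $|U|=2$, then $U$ is an even pair. Indeed, a path between its two vertices has length two if it meets $T$, and is even by Theorem~\ref{thm:RR} if it does not. So assume that $|U|\ge3$. An \emph{outer path} is a path between nonadjacent vertices of $U$ whose interior vertices are outer. By \eqref{star}, deleting $T$ and all but two nonadjacent vertices of $U$ leaves a connected graph, so outer paths exist. Let $a\dd z_1\dd\cdots\dd z_n\dd b$ be a shortest one, and put $Z=\{z_1,\dots,z_n\}$. By (1), $n\geq2$.

\step{2}{Every vertex of $U\setminus\{a,b\}$ with a neighbor in $Z$ is adjacent to both $a$ and $b$.}

Suppose that $a'$ is such a vertex and is nonadjacent to $b$, say. By the minimality of $n$, its only neighbor in $Z$ is $z=z_1$. By (1), $a'$ is adjacent to $a$. Let $D$ be the component of $G\setminus N[\{a,a'\}]$ containing $z_2,\dots,z_n,b$. If $a'$ were complete to $N(D)$, then $N(D)\cup\{a'\}$ would separate $D$ from $a$, contrary to \eqref{star}. So some $q\in N(D)$ is adjacent to $a$ and not to $a'$. Similarly, some $q'\in N(D)$ is adjacent to $a'$ and not to $a$. A path from $q$ to $q'$ with interior in $D$ forms a hole $H$ with $a$ and $a'$. This hole contains no common neighbor of $a$ and $a'$, so it avoids $T\cup\{z\}$.

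Apply Proposition~\ref{prop:cap} to $H$ and $D$, once with $T$ and once with $\{z\}$. It shows that $H$ has at least three $T$-complete vertices and at least three neighbors of $z$. By Proposition~\ref{prop:hole}, $H$ has an even number of $T$-edges and an even number of $\{z\}$-edges.

Call a vertex \emph{marked} if it belongs to $U$ or is adjacent to $z$. By (1), no vertex of $H\cup D$ other than $a,a'$ has both properties. So the number of edges of $H$ that are $T$-edges or $\{z\}$-edges is odd. The marked vertices cut the even hole $H$ into paths with unmarked interiors. One of these, say $L$, is therefore odd and is neither a $T$-edge nor a $\{z\}$-edge. By Theorem~\ref{thm:RR}, the ends of $L$ are not both in $U$ and not both adjacent to $z$. Hence $L$ avoids $a,a'$, and has ends $p\in U\setminus N(z)$ and $p'\in N(z)\setminus U$. If $q\notin L$, then $a\dd z\dd p'\dd L\dd p$ is an odd path, contrary to Theorem~\ref{thm:RR}. So $q\in L$, and likewise $q'\in L$. Thus $L=H\setminus\{a,a'\}$. Exchanging $a$ and $a'$ if necessary, we may assume that $p=q$ and $p'=q'$.

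By (1) applied to $q'$, the vertices $q,q'$ are nonadjacent, so $L^*$ is a nonempty set of unmarked vertices of $D$. Let $D_0$ be the component containing $L^*$ of the set of unmarked vertices of $D$. Since $D$ is connected and $b$ is marked, some marked $d\in D$ has a neighbor in $D_0$. If $d\in U$, let $P$ be a path from $q'$ to $d$ with interior in $D_0$. Then
\[
a'\dd q'\dd P\dd d \qquad\text{and}\qquad a\dd z\dd q'\dd P\dd d
\]
are both even, by Theorem~\ref{thm:RR} applied to $T$. If instead $d$ is adjacent to $z$, let $P$ be a path from $q$ to $d$ with interior in $D_0$. Then
\[
a\dd q\dd P\dd d \qquad\text{and}\qquad a'\dd z\dd d\dd P\dd q
\]
are both even, by Theorem~\ref{thm:RR} applied to $\{z\}$ and to $T$, respectively. In each case the two lengths differ by one, a contradiction. This proves (2).

\step{3}{$\{a,b\}$ is an even pair.}

Suppose that $P$ is an odd path from $a$ to $b$. It contains no common neighbor of $a$ and $b$. So $P$ avoids $T$, and by (2), $a$ and $b$ are the only vertices of $P\cap U$ with a neighbor in $Z$. By Theorem~\ref{thm:RR}, $P$ has an odd number of $T$-edges. Cut $P$ at all its vertices with a neighbor in $Z$, and let $L$ be a piece with an odd number of $T$-edges. Then $L$ is not a single edge, since its ends would be $a$ and $b$. No vertex of $L^*$ has a neighbor in $Z$, and $Z$ is connected with $|Z|\ge2$, so $L$ avoids $Z$. Joining the ends of $L$ by a path with interior in $Z$ gives a hole $H$ with an odd number of $T$-edges. By Proposition~\ref{prop:hole}, $H$ has exactly two $T$-complete vertices $x,y$, and they are adjacent. In particular, we may assume by symmetry that $b\notin H$.

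If $b$ were adjacent to $x$, then $x$ would be an end of $L$. So $x$ would have a neighbor in $Z$, forcing $x=a$, which is impossible. Thus $b$ is nonadjacent to $x$, and similarly to $y$. Choose $k$ maximum with $z_k\in H$, and put $D=\{z_{k+1},\dots,z_n,b\}$. The only possible edge between $\{x,y\}$ and $Z$ is $az_1$, so $D$ is anticomplete to $\{x,y\}$. By Proposition~\ref{prop:cap}, $x$ and $y$ lie in a triangle of a prism, a contradiction. This proves (3), and with it Theorem~\ref{thm:even}. \qed

\subsection{Proof of the Main Theorem}\label{sec:final}
We now assemble the pieces.

\begin{theorem}[Theorem~\ref{thm:main}]
A Berge graph $G$ with no odd prism, no antihole of length at least six, and no balanced skew-partition is complete or has an even pair.
\end{theorem}

\begin{proof}
Vertices in different components form an even pair, so we may assume that $G$ is connected and not complete. By Proposition~\ref{prop:skew}, $G$ has no skew-partition. If $G$ contains a prism, it has a free vertex by Theorem~\ref{thm:free}. If not, the middle vertex of any three-vertex path is free. In both cases Theorem~\ref{thm:even} gives an even pair.
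\end{proof}

\end{document}
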